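\documentclass{article}
\usepackage{amsmath,amssymb}

\def\Q{\mathbf{Q}}
\def\F{\mathbf{F}}
\def\P{\mathbf{P}}
\def\Z{\mathbf{Z}}
\def\A{\mathbf{A}}
\def\Cr{\operatorname{Cr}}
\def\Gal{\operatorname{Gal}}
\def\Sym{\operatorname{Sym}}
\def\Tr{\operatorname{Tr}}
\def\li{\operatorname{li}}
\def\charb{\operatorname{char}}
\def\st#1{\medskip\noindent{\bf #1}}
\def\pf{\medskip\noindent{\it Proof}. }

\begin{document}

\begin{center}
{\sc Elements of prime order in Cremona groups:\\
the bound given by tori fails by a constant factor}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

Fix a field $k$, and write $\Cr_r(k)$ for the group of birational
transformations of $\P^r$ defined over $k$. Given a prime
$\ell\neq\charb(k)$, let $t$ be the degree over $k$ of a primitive
$\ell$-th root of unity. How large must $r$ be for $\Cr_r(k)$ to have an
element of order $\ell$?

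Tori suggest an answer: the smallest dimension of a $k$-torus with a
rational point of order $\ell$ is $\varphi(t)$. Dolgachev and Iskovskikh
[DI 09] proved that $\Cr_2(k)$ has an element of order $\ell$ exactly when
$\varphi(t)\leqslant 2$. Serre [Se 09] went on to find the exact bound for
the orders of the $\ell$-subgroups of $\Cr_2(k)$. He then asked
(Question 6.2 of that paper) whether the following holds in every rank:

\smallskip
$(*)$\quad {\it an element of order $\ell$ in $\Cr_r(k)$ forces
$\varphi(t)\leqslant r$.}
\smallskip

Later work has supported the analogy with tori. In characteristic $0$,
Prokhorov and Shramov ([PS 14], [PS 16], completed by [Bi 21]) proved that
$\Cr_r(k)$ has the Jordan property, and that its finite subgroups have
bounded order when $k$ is finitely generated. Moraga related large finite
actions on varieties of Fano type to actions of tori, see [Mo 26, \S 8].
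Zaitsev [Za 26] gave an explicit bound for $\Cr_3(\Q)$. Bounds of Minkowski
type are known in every dimension for polynomial automorphisms [Ab 22] and
for varieties with a Chern number prime to $\ell$ [Ha 26]. None of these
results decides $(*)$.

We show that $(*)$ is false, and that it stays false if $r$ is replaced by
$r+o(r)$.

\st{Theorem} - {\it a) Let $\ell>3$ be any prime $\equiv 3\pmod 4$, and let
$k=\Q(\sqrt{-\ell})$, so that $t=(\ell-1)/2$. Then $\Cr_r(k)$ has an
element of order $\ell$ for some $r<\frac{14}{15}\,t$.

\smallskip\noindent
b) Let $\lambda<15/14$. For every large enough $r$ there are a prime $\ell$
and a quadratic field $k$ such that $\Cr_r(k)$ has an element of order
$\ell$ and $\varphi(t)>\lambda r$.

\smallskip\noindent
c) For infinitely many primes $\ell$, there is a geometrically rational
variety over $\Q$, of dimension at most
$\varphi(\ell-1)-\ell/(40\log^2\ell)$, with an automorphism of order $\ell$
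defined over $\Q$.}

\medskip

Part a) is a case of a criterion which is stated in \S 2, in terms of two
additive invariants introduced in \S 1. It is proved in \S 3, and b) is
deduced in \S 4. The method is to find, for a linear transformation of
order $\ell$, many invariant functions which belong to a single system of
rational coordinates. Part c) is proved in \S 5. Both constructions give
lower bounds for the constant in Serre's Question 6.6.

These results fall short of finding the true bound. We obtain no upper
bound for $\varphi(t)$, and we do not decide $(*)$ for $\Cr_r(\Q)$ itself,
since the varieties in c) are not claimed to be rational over $\Q$. These
questions are listed in \S 6.

\section{The additive invariants $\nu_2$ and $\nu_3$}

Throughout, $\ell$ is an odd prime different from $\charb(k)$, and $\zeta$
is a primitive $\ell$-th root of unity in an algebraic closure $\overline k$
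of $k$. We identify $\Gal(k(\zeta)/k)$ with a subgroup $H$ of
$\F_\ell^*$: the element $a\in H$ corresponds to
$\sigma_a:\zeta\mapsto\zeta^a$. The order of $H$ is $t$.

\subsection{Definitions}

We denote by $\nu_3$ the number of unordered triples $\{a,a',a''\}$ of
elements of $H$, repetitions allowed, whose sum is $0$.

For $s\in\F_\ell$, count the unordered pairs $\{a,a'\}$ of elements of $H$,
repetition allowed, whose sum is $s$. We denote by $\nu_2$ the largest of
these numbers.

\subsection{Example: the group of squares}

Suppose that $\ell\equiv 3\pmod 4$, $\ell>3$ and $t=(\ell-1)/2$. Then $H$ is
the group of squares, and $-1\notin H$. Put $e=1$ if $\ell\equiv 3\pmod 8$
and $e=0$ otherwise. Thus $e=1$ means that $-2\in H$, and $e=0$ means that
$2\in H$.

Let $\chi$ be the Legendre symbol. No two elements of $H$ have sum $0$. For
$s\neq0$, the number of {\it ordered} pairs with sum $s$ is
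$$\frac14\sum_{a\neq 0,s}(1+\chi(a))(1+\chi(s-a))
=\frac{\ell-2-2\chi(s)-\chi(-1)}{4}=\frac{t-\chi(s)}2 .$$
To count unordered pairs, add $1$ if $s/2\in H$, and then divide by $2$.

The same formula shows that there are $t(t+1)/2$ ordered triples with sum
$0$. Among them, $et$ are fixed by a given transposition, and none is fixed
by a $3$-cycle. Hence
$$\nu_2=\frac{t+1+2e}{4},\qquad \nu_3=\frac{t(t+1+6e)}{12},$$
and
$$\frac{\nu_3}{t+\nu_2}=\frac{t(t+1+6e)}{3(5t+1+2e)}>\frac t{15}.
\leqno(1.2.1)$$

\section{Statement of the main theorem}

\subsection{The main theorem}

\noindent{\bf Theorem 2.1}. {\it Assume that $k$ is infinite, that
$\charb(k)\neq 2,3$, and that $t\geqslant2$. Let $c\geqslant 1$ be an
integer such that
$$c\,(t+\nu_2)<\nu_3 .$$
Then $\Cr_{t-1-c}(k)$ has an element of order $\ell$.}

\medskip
The conclusion also holds for $c=0$, with no condition on $\nu_3$: let
$\zeta$ act by multiplication on the projective space of the $k$-vector
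space $k(\zeta)$.

\subsection{Example: quadratic fields}

Let $k=\Q(\sqrt{-\ell})$, with $\ell$ as in \S 1.2. By (1.2.1) we may take
$c=\lfloor t/15\rfloor$. This gives part a) of the theorem of the
introduction:

\st{Corollary 2.2}. {\it The group $\Cr_r(\Q(\sqrt{-\ell}))$ has an element
of order $\ell$ for $r=t-1-\lfloor t/15\rfloor$, and hence for every
$r\geqslant\frac{14}{15}\,t$.}

\medskip
Here are some values, with $r=t-1-c$:
$$\begin{array}{r|r|r|r|r|r|r}
\ell & t & \nu_2 & \nu_3 & c & r & \varphi(t)\\ \hline
107 & 53 & 14 & 265 & 3 & 49 & 52\\
167 & 83 & 21 & 581 & 5 & 77 & 82\\
2039 & 1019 & 255 & 86615 & 67 & 951 & 1018
\end{array}$$

\subsection{Counterexamples in every large rank}

\noindent{\bf Theorem 2.3}. {\it Let $1\leqslant\lambda<15/14$. There is a
$\delta>0$ such that, for every large enough $r$, at least $\delta r/\log r$
primes $\ell\equiv3\pmod 4$ have the following two properties:

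{\rm (i)} $\Cr_r(\Q(\sqrt{-\ell}))$ has an element of order $\ell$;

{\rm (ii)} $\varphi(t)>\lambda r$, where $t=(\ell-1)/2$.}

\medskip
One field can serve for all these primes. Let $k$ be generated over $\Q$ by
the $\sqrt{-\ell}$ with $\ell\equiv 3\pmod 4$. Its Galois group has exponent
$2$. Hence $k$ is small in the sense of [Se 09, \S 2.3], and
$t=(\ell-1)/2$ for each of these $\ell$. Over this field, $(*)$ fails for a
set of primes of positive lower density.

\subsection{Example: finite fields}

Put $P_r(X)=\prod_d\Phi_d(X)^{\lfloor r/\varphi(d)\rfloor}$, where $\Phi_d$
is the $d$-th cyclotomic polynomial. Question 6.6 of [Se 09] asks for an
integer $C(r)>0$ such that, for every $q$, the order of any finite subgroup
of $\Cr_r(\F_q)$ of order prime to $q$ divides $C(r)P_r(q)$.

If $q$ has order $t$ modulo $\ell$, then $\ell$ can divide $\Phi_d(q)$ only
when $t$ divides $d$. Therefore:
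$$\hbox{if $\varphi(t)>r$, then $\ell$ does not divide $P_r(q)$.}
\leqno(2.4.1)$$

\noindent{\bf Corollary 2.4}. {\it Any such $C(r)$ is divisible by all the
primes of Theorem} 2.3. {\it In particular, for large $r$ it has at least
$\delta r/\log r$ prime factors greater than $2r+1$.}

\pf An element of order $\ell$ in $\Cr_r(\Q(\sqrt{-\ell}))$ reduces to an
element of order $\ell$ modulo all but finitely many prime ideals. By
Dirichlet's theorem there are arbitrarily large primes $q$ of order
$t=(\ell-1)/2$ modulo $\ell$. They are squares modulo $\ell$, so they split
in $\Q(\sqrt{-\ell})$. Hence $\Cr_r(\F_q)$ has an element of order $\ell$
for such a $q$, and (2.4.1) applies.

\subsection{Remarks}

1. Let $(k,\ell,r)$ be as in Theorem 2.3. Taking products shows that
$\Cr_n(k)$ contains $(\Z/\ell\Z)^{\lfloor n/r\rfloor}$ for all $n$. A torus
of dimension $n$ can only give the exponent $\lfloor n/\varphi(t)\rfloor$.
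So, for one fixed field and one fixed prime, the ratio between the two
orders grows exponentially with $n$.

\smallskip\noindent
2. The use of cubic invariants is suggested by Klein's cubic threefold
(see [Ad 78]). It has a model over $\Q(\sqrt{-11})$ with an automorphism of
order $11$, although $\varphi(5)=4$. That variety is not rational [CG 72].
We obtain rationality by the classical device of projecting from a linear
space along which the cubics are singular. The new point is the choice of
this space, explained in \S 3.1.

\section{Proof of Theorem 2.1}

Let $V$ be the field $k(\zeta)$, viewed as a $k$-vector space of dimension
$t$, and let $g$ be multiplication by $\zeta$. Over $\overline k$ there is a
basis $(e_a)_{a\in H}$ with $ge_a=\zeta^ae_a$. Since $t\geqslant2$, the
automorphism of $\P(V)$ defined by $g$ has order $\ell$.

\subsection{A space of invariant cubics}

Let $I$ be the space of $g$-invariant symmetric trilinear forms on $V$.
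Using the basis $(e_a)$ one sees that $\dim I=\nu_3$. Put
$$W=\{f\in I\ :\ f(1,\zeta^j,v)=0\ \hbox{ for all }v\in V\hbox{ and all }
0\leqslant j<c\}.$$
Each $j$ imposes at most $t$ linear conditions. By our hypothesis,
$$\dim W\geqslant\nu_3-ct>c\,\nu_2.\leqno(3.1.1)$$

Let $\Lambda$ be the subspace of $V$ spanned by
$1,\zeta,\dots,\zeta^{c-1}$. If $f\in W$ and $0\leqslant i\leqslant j<c$,
invariance gives
$f(\zeta^i,\zeta^j,v)=f(1,\zeta^{j-i},\zeta^{-i}v)=0$. Thus
$$f(\Lambda,\Lambda,V)=0\quad\hbox{for all }f\in W.\leqno(3.1.2)$$

For an arbitrary subspace of dimension $c$, (3.1.2) would require about
$c^2t/2$ equations. Because $\Lambda$ is spanned by consecutive points of an
orbit, $ct$ equations suffice. This is what allows $c$ to be proportional
to $t$.

\subsection{The rank of the derivatives}

Let $L$ be the function field of the affine space $V$, and let
$x\in V\otimes L$ be the generic point. Define elements $w$ and $w_j$
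($j\geqslant0$) of the $L$-vector space $W^*\otimes L$ by
$$w(f)=f(x,x,x),\qquad w_j(f)=f(x,x,\zeta^j).$$
Let $\rho$ be the dimension of the span of the $w_j$. Since the $\zeta^j$
span $V$, this is the rank of the linear map $f\mapsto f(x,x,\cdot)$. If $x$
is replaced by any point of $V\otimes\overline k$, that rank is at most
$\rho$.

\st{Lemma 3.1}. {\it We have $\dim W\leqslant\nu_2\,\rho$. Consequently
$\rho\geqslant c+1$.}

\pf Extend scalars to $\overline k$. For $s\in\F_\ell$, let $E_s$ be the
eigenspace of $g$ in $\Sym^2V$ for the eigenvalue $\zeta^s$. It has the
basis $e_ae_{a'}$, with $a+a'=s$, so $\dim E_s\leqslant\nu_2$.

Let $v=\sum v_ae_a$. The coordinates of the component of $v^2$ in $E_s$ are
distinct monomials $v_av_{a'}$, multiplied by $1$ or $2$. They are linearly
independent functions of $v$. So these components span $E_s$ as $v$ varies.
It follows that, for a general choice of $\nu_2$ vectors $v^{(i)}$, the
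components of the $(v^{(i)})^2$ span $E_s$ for every $s$. A $g$-stable
subspace contains the components of its elements. Hence the $(v^{(i)})^2$
and their transforms under the powers of $g$ span $\Sym^2V$.

Suppose that $f\in W$ satisfies $f(v^{(i)},v^{(i)},\cdot)=0$ for all $i$.
By invariance, the same holds for the transforms of the $v^{(i)}$, and so
$f=0$. Each $i$ imposes at most $\rho$ conditions on $f$. This proves the
first assertion. The second follows from (3.1.1).

\medskip
As $\rho\leqslant t$, we get $c<t$. In particular $\dim\Lambda=c$.

\st{Lemma 3.2}. {\it The elements $w,w_0,\dots,w_{c-1}$ are linearly
independent over $L$.}

\pf The substitution $x\mapsto g^{-1}x$ defines an automorphism $\tau$ of
$L$, and hence a semilinear automorphism of $W^*\otimes L$. The invariance of
the forms $f$ gives
$$\tau w=w,\qquad \tau w_j=w_{j+1}.$$
Let $d$ be the first index such that $w_d$ lies in the span of
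$w_0,\dots,w_{d-1}$. That span is stable under $\tau$, so it contains all
the $w_j$. Hence $d=\rho$. By Lemma 3.1, the elements $w_0,\dots,w_c$ are
linearly independent.

We have $w\neq0$, because $W\neq0$ and $\charb(k)\neq2,3$. Suppose that
$w=\sum_{j\leqslant n}\alpha_jw_j$, with $n<c$ and $\alpha_n\neq0$. Applying
$\tau$ gives $w=\sum_{j\leqslant n}\tau(\alpha_j)w_{j+1}$. The second
expression involves $w_{n+1}$ and the first does not. This contradicts the
independence of $w_0,\dots,w_c$.

\subsection{Invariants as coordinates}

By Lemma 3.2, we can choose $f_0,\dots,f_c\in W$ such that the square matrix
with rows
$$\bigl(w(f_i),\,w_0(f_i),\dots,w_{c-1}(f_i)\bigr)\leqno(3.3.1)$$
is invertible over $L$. Put $F_i(x)=f_i(x,x,x)$ and $u_i=F_i/F_0$. The
$u_i$ are $g$-invariant rational functions on $\P(V)$.

Let $r=t-1-c$. Choose a complement $U$ of $\Lambda$ in $V$, with coordinates
$y_0,\dots,y_r$, and write $x=y+\sum_{j<c}\lambda_j\zeta^j$ with $y\in U$.

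\st{Lemma 3.3}. {\it The function field of $\P(V)$ is
$k(u_1,\dots,u_c,\,y_1/y_0,\dots,y_r/y_0)$.}

\pf By (3.1.2), we have $f_i(x,x,\zeta^j)=f_i(y,y,\zeta^j)$ for $j<c$, and
$$F_i(x)=F_i(y)+3\sum_{j<c}\lambda_j\,f_i(y,y,\zeta^j).$$
So the column $(F_0,\dots,F_c)$ is obtained from the column
$(1,\lambda_0,\dots,\lambda_{c-1})$ by a matrix $B(y)$ which depends only on
$y$. The same formulae show that $B(y)$ is obtained from (3.3.1) by
invertible column operations. Its determinant is thus a non-zero homogeneous
polynomial in $y$, and it remains non-zero when we set $y_0=1$.

On the chart $y_0=1$ of $\P(V)$, the point $(1:u_1:\dots:u_c)$ is therefore
the image of $(1:\lambda_0:\dots:\lambda_{c-1})$ under an invertible
projective transformation with coefficients in $k(y_1,\dots,y_r)$. Hence the
$\lambda_j$ are rational functions of the $u_i$ and the $y_i$.

\subsection{End of the proof}

Since $\dim\P(V)=c+r$, Lemma 3.3 identifies a dense open subset $O$ of
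$\P(V)$ with an open subset of $\A^c\times\A^r$. The first projection is
$u=(u_1,\dots,u_c)$. Replace $O$ by the intersection of its transforms under
the powers of $g$, and remove the fixed points of $g$. Then $g$ acts on $O$
without fixed points, and it preserves each fiber of $u$.

As $k$ is infinite, some point of $\A^c(k)$ has a non-empty fiber. This
fiber is a dense open subset of $\A^r$. On it, $g$ induces a
$k$-automorphism without fixed points whose $\ell$-th power is the identity.
This is an element of order $\ell$ of $\Cr_r(k)$, and Theorem 2.1 is proved.

\section{Proof of Theorem 2.3}

We need primes $\ell$ for which $\varphi(t)$ is close to $t$. The argument
which provides them is standard.

\st{Lemma 4.1}. {\it Let $\varepsilon>0$ and $\beta>0$. There is a
$\delta>0$ such that, for large $x$, the interval $(x,x+\beta x]$ contains
at least $\delta x/\log x$ primes $\ell\equiv3\pmod4$ for which
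$t=(\ell-1)/2$ satisfies $\varphi(t)\geqslant(1-\varepsilon)t$.}

\pf Fix an integer $y\geqslant10/\varepsilon$. Let $M$ be $4$ times the
product of the odd primes $\leqslant y$. Let $\mathcal P$ be the set of
primes $\ell\equiv-1\pmod M$ in the interval, so that
$$|\mathcal P|\sim\frac{\beta x}{\varphi(M)\log x}.$$
If $\ell\in\mathcal P$, all the prime factors of $t$ are greater than $y$.
Put $s(\ell)=\sum_{p\mid t}1/p$. Then $\varphi(t)/t\geqslant1-s(\ell)$.

Let $p$ be a prime with $y<p\leqslant\sqrt x$. By the Brun-Titchmarsh
inequality [MV 73, Theorem 2], the number of $\ell\in\mathcal P$ with
$p\mid t$ is at most
$$\frac{2\beta x}{\varphi(Mp)\log(\beta x/Mp)}
\leqslant\frac{4+o(1)}{p-1}\,|\mathcal P|,$$
uniformly in $p$. For large $x$, the primes $p>\sqrt x$ contribute at most
$2/\sqrt x$ to $s(\ell)$. Since $\sum_{n>y}1/(n(n-1))=1/y$, the mean of $s$
over $\mathcal P$ is at most $4/y+o(1)$. This is less than $\varepsilon/2$
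for large $x$. So $s(\ell)\leqslant\varepsilon$ for at least half of the
elements of $\mathcal P$.

\medskip
Now choose $0<\varepsilon<1$ with
$\frac{15}{14}(1-\varepsilon)^2>\lambda$. Apply the lemma to the interval
$\frac{15}{7}(1-\varepsilon)r<\ell\leqslant\frac{15}{7}r$. The primes
obtained satisfy $\frac{14}{15}t<r$, so (i) follows from Corollary 2.2. They
also satisfy
$\varphi(t)\geqslant\frac{15}{14}(1-\varepsilon)^2r-\frac12$, which gives
(ii) for large $r$.

\section{Geometrically rational varieties}

\subsection{Statements}

In dimension $2$, Serre's bound holds for every surface which becomes
rational over $\overline k$, see [Se 09, Theorem 4.1]. We now consider
varieties of any dimension with that property. For them we can treat even
values of $t$, and in particular the field $\Q$. In this section $k$ is any
field of characteristic $\neq\ell$.

\st{Theorem 5.1}. {\it Let $N$ be a power of $2$ such that $2N$ divides $t$
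and $N\geqslant4\log^2\ell$. Then there is a geometrically rational
$k$-variety of dimension $\frac t2\bigl(1-\frac1N\bigr)$ with a
$k$-automorphism of order $\ell$.}

\st{Corollary 5.2}. {\it For infinitely many $\ell$ there is such a variety
over $\Q$, of dimension at most $\varphi(\ell-1)-\ell/(40\log^2\ell)$.}

\st{Corollary 5.3}. {\it Let $r=N-1$, where $N$ is a large power of $2$. Let
$C'(r)>0$ be an integer with the following property: for every $q$, the
order of any finite group of order prime to $q$ acting faithfully on a
geometrically rational $\F_q$-variety of dimension $r$ divides
$C'(r)P_r(q)$. Then}
$$C'(r)\geqslant\exp\exp\bigl(\tfrac13\sqrt r\,\bigr).$$

\subsection{The construction}

Let $N\geqslant4$ be a power of $2$ such that $2N$ divides $t$. Let $H_0$ be
the subgroup of $H$ of order $2N$; it contains $-1$.

\st{Proposition 5.4}. {\it Suppose that $H_0$ is the disjoint union of $S$
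and $-S$, where $S$ is a set whose sum is $0$ in $\F_\ell$. Then the
conclusion of Theorem} 5.1 {\it holds.}

\pf Let $K=k(\zeta)$. Let $K^+$ and $F$ be the subfields fixed by
$\{\pm1\}$ and by $H_0$. The $K^+$-plane $K$ defines a projective line over
$K^+$; let $R$ be its Weil restriction to $F$. Over $\overline k$, the
variety $R$ is a product of $N$ projective lines, with coordinates
$(z_a:z_{-a})$, where $z_a=\sigma_a(z)$ for $a\in H_0$.

Consider the following form on the $F$-vector space $K$:
$$P(z)=\Tr_{K/F}\Bigl(\prod_{a\in S}\sigma_a(z)\Bigr)
=\sum_{h\in H_0}\ \prod_{a\in hS}z_a .$$
It has degree $1$ in each pair $(z_a,z_{-a})$, and it defines a hypersurface
$Y$ of $R$ over $F$. Multiplication by $\zeta$ sends $z_a$ to $\zeta^az_a$.
It fixes $P$, because each set $hS$ has sum $0$. It has no fixed point on
the open subset of $R$ where all the $z_a$ are non-zero.

Let us show that $P$ is irreducible over $\overline k$. Let $\eta_h$ be the
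function on $H_0$ equal to $1$ on $hS$ and to $-1$ on $-hS$. The odd
functions $H_0\to\Q$ form a simple $\Q[H_0]$-module, isomorphic to
$\Q[X]/(X^N+1)$. So the $\eta_h$ span this module. Since
$\eta_{-h}=-\eta_h$, they consist of a basis and of its opposites. In
particular, the $2N$ monomials of $P$ are distinct.

Suppose that $P=P_1P_2$, with non-constant factors. The factors involve
complementary sets of pairs of variables, so the monomials of $P$ are all
the products of a monomial of $P_1$ by a monomial of $P_2$. Neither factor
is a monomial, because $S\cap-S$ is empty. As $2N\geqslant8$, one factor,
say $P_2$, has at least three monomials. Fix two monomials $m\neq m'$ of
$P_1$ and a monomial $n$ of $P_2$. For any other monomial $n'$ of $P_2$, the
identity
$$(mn)(m'n')=(mn')(m'n)$$
gives a relation $\eta_{h_1}+\eta_{h_2}=\eta_{h_3}+\eta_{h_4}$ between four
distinct $\eta_h$. Such a relation forces $\eta_{h_2}=-\eta_{h_1}$. Hence
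$m'n'$ is determined by $mn$. This is absurd, since there are at least two
choices for $n'$.

Thus $Y$ is geometrically integral. Write $P=Qz_1+Q'z_{-1}$. The forms $Q$
and $Q'$ are non-zero, and they do not involve $z_{\pm1}$. So, over
$\overline k$, the projection of $Y$ to the product of the other $N-1$ lines
is birational. Moreover $Y$ is not contained in any of the hypersurfaces
$z_a=0$. Hence $\zeta$ induces an $F$-automorphism of $Y$ of order $\ell$.

The Weil restriction of $Y$ from $F$ to $k$ is geometrically rational, has a
$k$-automorphism of order $\ell$, and has dimension $(N-1)t/(2N)$.

\medskip\noindent
{\it Example}. Take $k=\Q$, $\ell=17$, $N=8$ and
$S=\{-1,2,3,4,5,6,7,8\}$, whose sum is $34$. We get a geometrically rational
variety of dimension $7$ over $\Q$ with an automorphism of order $17$, while
$\varphi(16)=8$.

\subsection{Proof of Theorem 5.1}

We have to find $S$. Write $\|x\|$ for the distance from a real number $x$
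to $\Z$. The next lemma uses a norm argument of the kind found in Konyagin's
work on Gauss sums [Ko 92].

\st{Lemma 5.5}. {\it Let $M$ be a power of $2$, let $v\in\F_\ell^*$ have
order $2M$, and let $\xi\in\F_\ell^*$. Then}
$$\sum_{i=0}^{M-1}\|\xi v^i/\ell\|^2\geqslant\ell^{-2/M}.$$

\noindent{\it Proof}. Let $n_i$ be the integer congruent to $\xi v^i$ with
$|n_i|<\ell/2$. Let $\theta$ be a complex root of $X^M+1$, and put
$\alpha=\sum n_i\theta^i$. This is a non-zero element of $\Z[\theta]$.

The polynomial $X^M+1$ has $M$ distinct roots $u$ in $\F_\ell$. For each of
them $(uv)^M=1$. So $\sum n_iu^i=\xi\sum(uv)^i$ vanishes unless $u=v^{-1}$.
Hence $\alpha$ lies in $M-1$ of the prime ideals above $\ell$, and its norm
is divisible by $\ell^{M-1}$.

On the other hand, the mean of $|\alpha|^2$ over the $M$ complex embeddings
is $\sum n_i^2$. The inequality of the arithmetic and geometric means gives
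$\sum n_i^2\geqslant\ell^{2(M-1)/M}$, as wanted.

\medskip
Let $h$ be a generator of $H_0$. The number of choices of signs for which
$\sum_{i<N}\pm h^i=0$ in $\F_\ell$ is
$$\frac{2^N}{\ell}\sum_{\xi\in\F_\ell}\ \prod_{i<N}\cos(2\pi\xi h^i/\ell).
\leqno(5.3.1)$$
The term $\xi=0$ of the sum is $1$.

Let $M$ be the power of $2$ such that $2\log\ell\leqslant M<4\log\ell$. Then
$\ell^{-2/M}\geqslant\exp(-1)$, and $N/M$ is an integer greater than
$\log\ell$. Let $\xi\neq0$. Split the indices $i$ into classes modulo $N/M$,
and apply Lemma 5.5 to each class with $v=h^{N/M}$. This gives
$$\sum_{i<N}\|2\xi h^i/\ell\|^2>\exp(-1)\log\ell .$$
Now $|\cos\pi x|\leqslant\exp(-\pi^2\|x\|^2/2)$, and $\pi^2\exp(-1)/2>1$. So
each term with $\xi\neq0$ has absolute value less than $1/\ell$. Hence
(5.3.1) is positive. Any of these choices of signs gives a set $S$ as in
Proposition 5.4.

\subsection{Proof of the corollaries}

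{\it Corollary} 5.2. Let $x$ be large, and let $N$ be the power of $2$ with
$4\log^2x\leqslant N<8\log^2x$. Put $z=\log^4x$. We count the primes
$\ell\equiv1\pmod{2N}$ in $(x/2,x]$ such that $\ell-1$ has no odd prime
factor less than $z$. By the fundamental lemma of the sieve, at level
$x^{1/3}$ (see [IK 04, Chap.~6]), their number is
$$(1+o(1))\,\frac{\li(x)-\li(x/2)}{N}
\prod_{2<p<z}\Bigl(1-\frac1{p-1}\Bigr)+O(E).$$
Here $E$ is the sum of the absolute values of the errors in the prime number
theorem for the progressions $1$ modulo $2Nd$, with $d\leqslant x^{1/3}$
odd. The Bombieri-Vinogradov theorem [IK 04, Chap.~17] gives
$E=O(x/\log^{10}x)$. The main term has order $x/(\log^3x\,\log\log x)$.
Hence such a prime $\ell$ exists.

The integer $\ell-1$ has at most $\log x$ odd prime factors. The sum of
their inverses is therefore at most $\log^{-3}x\leqslant1/(2N)$, and
$$\varphi(\ell-1)\geqslant\frac{\ell-1}2\Bigl(1-\frac1{2N}\Bigr).$$
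Apply Theorem 5.1 with $k=\Q$ and $t=\ell-1$. The dimension obtained is
smaller than $\varphi(\ell-1)$ by at least $(\ell-1)/(4N)$. This exceeds
$\ell/(40\log^2\ell)$ when $x$ is large.

\medskip\noindent
{\it Corollary} 5.3. Put $x=\exp(\sqrt N/2)$, and let $\ell\leqslant x$ be a
prime $\equiv1\pmod{2N}$. Choose a prime $q$ of order $2N$ modulo $\ell$.
Theorem 5.1, applied to $\F_q$, gives an automorphism of order $\ell$ in
dimension $N-1=r$. Since $\varphi(2N)=N>r$, it follows from (2.4.1) that
$\ell$ divides $C'(r)$.

The modulus $2N$ is equal to $8\log^2x$. By the Siegel-Walfisz theorem
[IK 04, Chap.~5], the logarithm of the product of these primes $\ell$ is
$(1+o(1))\,x/N$. This exceeds $\exp(\sqrt r/3)$ when $N$ is large.

\section{Remaining questions}

Let $\psi(r)$ be the supremum of $\varphi(t)$ over the pairs $(k,\ell)$
such that $k$ has characteristic $0$ and $\Cr_r(k)$ has an element of order
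$\ell$. Statement $(*)$ would give $\psi(r)\leqslant r$. By Theorem 2.3,
$$\liminf_{r\to\infty}\psi(r)/r\geqslant15/14 .$$
We have not tried to optimize this constant.

\medskip\noindent
6.1. {\it Is $\psi(r)/r$ bounded?}

\medskip\noindent
6.2. {\it Does $(*)$ hold for $k=\Q$?}

\smallskip
By Corollary 5.2, a proof would have to use rationality over $\Q$, and not
only over $\overline\Q$. A first test is whether the variety of dimension
$7$ in \S 5.2 is rational over $\Q$.

\medskip\noindent
6.3. {\it Are the primes $\ell$ for which $(*)$ fails in rank $r$ bounded by
a polynomial in $r$?}

\smallskip
For geometrically rational varieties they are not, by the proof of
Corollary 5.3.

\bigskip
\begin{center}{\bf References}\end{center}

[Ab 22] M. Abboud, {\it Actions of nilpotent groups on complex algebraic
varieties}, arXiv:2201.11004.

[Ad 78] A. Adler, {\it On the automorphism group of a certain cubic
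threefold}, Amer. J. Math. {\bf 100} (1978), 1275-1280.

[Bi 21] C. Birkar, {\it Singularities of linear systems and boundedness of
Fano varieties}, Ann. of Math. {\bf 193} (2021), 347-405.

[CG 72] C.H. Clemens and P.A. Griffiths, {\it The intermediate Jacobian of
the cubic threefold}, Ann. of Math. {\bf 95} (1972), 281-356.

[DI 09] I.V. Dolgachev and V.A. Iskovskikh, {\it On elements of prime order
in the plane Cremona group over a perfect field}, Int. Math. Res. Not.
(2009), 3467-3485.

[Ha 26] O. Haution, {\it Essential $p$-dimension and Chern numbers},
arXiv:2608.08877.

[IK 04] H. Iwaniec and E. Kowalski, {\it Analytic Number Theory}, AMS
Colloquium Publ. {\bf 53}, 2004.

[Ko 92] S.V. Konyagin, {\it Estimates for Gaussian sums and Waring's problem
modulo a prime} (in Russian), Trudy Mat. Inst. Steklov {\bf 198} (1992),
111-124.

[Mo 26] J. Moraga, {\it Cluster type varieties}, arXiv:2602.23584.

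[MV 73] H.L. Montgomery and R.C. Vaughan, {\it The large sieve}, Mathematika
{\bf 20} (1973), 119-134.

[PS 14] Yu. Prokhorov and C. Shramov, {\it Jordan property for groups of
birational selfmaps}, Compositio Math. {\bf 150} (2014), 2054-2072.

[PS 16] Yu. Prokhorov and C. Shramov, {\it Jordan property for Cremona
groups}, Amer. J. Math. {\bf 138} (2016), 403-418.

[Se 09] J-P. Serre, {\it A Minkowski-style bound for the orders of the
finite subgroups of the Cremona group of rank $2$ over an arbitrary field},
Moscow Math. J. {\bf 9} (2009), no. 1.

[Za 26] A. Zaitsev, {\it Finite subgroups of Cremona group of rank $3$ over
the field of rational numbers}, arXiv:2602.06162.

\end{document}
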